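\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand\bbr{\mathbb{R}}
\newcommand\bbc{\mathbb{C}}
\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fq{\mathfrak{q}}
\newcommand\db{\overline{\partial}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\baselineskip=15pt

\title[Connectedness of moduli of pseudo-real bundles]{A direct proof that
moduli spaces of pseudo-real principal bundles are connected}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
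Biswas, Garc\'{\i}a-Prada and Hurtubise used the Morse theory of the
Yang--Mills functional to show that, on a real algebraic curve of genus at
least two, the semistable pseudo-real principal bundles of a given topological
type have a connected moduli space. We deduce this from the Riemann--Roch
theorem and the implicit function theorem, using neither Yang--Mills theory
nor Harder--Narasimhan filtrations. The proof joins any two semistable
holomorphic structures by two line segments of semistable ones.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The holomorphic structures on a smooth principal bundle over a compact Riemann
surface form an affine space. Much of what is known about the moduli spaces of
Narasimhan--Seshadri \cite{NS} and Ramanathan \cite{Ra} comes from comparing
this space with its semistable part. Atiyah and Bott \cite{AtBo} made the
comparison through the Yang--Mills functional and the Harder--Narasimhan
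stratification, and the analysis was completed by Daskalopoulos \cite{Da} and
R{\aa}de \cite{Rad}. Connectedness over $\bbc$ needs very little of this: on
the complex line through two semistable structures the unstable points are
isolated, and a path can go around them.

Over a real curve the line is real, and one unstable point is enough to block
it. The gauge theory of real and quaternionic vector bundles was developed by
Biswas, Huisman and Hurtubise \cite{BHH}, Schaffhauser \cite{Sc1}, and Liu and
Schaffhauser \cite{LS}. Principal bundles were treated by Biswas and Hurtubise
\cite{BH}, and the connectedness of their moduli spaces is the main theorem of
Biswas, Garc\'{\i}a-Prada and Hurtubise \cite{BGH}. Our purpose is to give a
simpler proof of that theorem.

Throughout, $X$ is a compact connected Riemann surface of genus $g\geq 2$ with
an antiholomorphic involution $\sigma_X$, which may or may not have fixed
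points. The group $G$ is a connected complex reductive group, $\sigma_G$ is an
antiholomorphic involutive automorphism of $G$, and $c$ is a central element
fixed by $\sigma_G$.

\begin{definition}\label{def1}
A \emph{pseudo-real} principal $G$--bundle is a holomorphic principal
$G$--bundle $E\to X$ together with an antiholomorphic map $\sigma_E:E\to E$
covering $\sigma_X$, such that
\begin{equation}\label{e1}
\sigma_E(z\cdot h)\,=\,\sigma_E(z)\cdot\sigma_G(h)\, ,\qquad
\sigma_E^2(z)\,=\,z\cdot c
\end{equation}
for all $z\in E$ and $h\in G$.
\end{definition}

Topological types, semistability and the moduli space are recalled in
Section \ref{sec2}.

\begin{theorem}[\cite{BGH}]\label{main}
For every topological type $t$, the moduli space $\cM^\sigma_t$ of semistable
pseudo-real principal $G$--bundles of type $t$ on $X$ is nonempty and path
connected.
\end{theorem}

The proof in \cite{BGH} identifies $\cM^\sigma_t$ with the space of minima of
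the Yang--Mills functional on invariant connections, bounds the indices of the
other critical points, and pushes paths down by Morse theory. The shortest
argument we know of is the one for vector bundles given by Schaffhauser and
Scognamiglio \cite[Theorem 3.2]{SS}, following \cite{Sc2}. It takes as input
the real Harder--Narasimhan stratification: the canonical filtration exists
and is invariant, the strata are submanifolds, and their codimensions are
known.

We count pairs instead of bundles. A pair consists of an invariant holomorphic
structure and \emph{any} invariant parabolic subbundle that destabilizes it.
If the structure varies in a large enough affine space of finite dimension
$n$, the pairs are locally the zeros of an explicit submersion, and by
Riemann--Roch they depend on at most $n-g$ parameters. The lines that join a
given structure to unstable ones therefore fill a set of measure zero, and the
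theorem follows. No canonical reduction has to be selected, and we need not
know that the unstable set is closed or is a union of submanifolds. Nor do we
use the topological classification of the bundles, or the comparison between
real and complex semistability.

The ingredients are classical. Counting parabolic reductions by Riemann--Roch
is familiar over $\bbc$; see for instance \cite[Section 6]{Ho}. Replacing
Morse theory by general position is the idea of Daskalopoulos and Uhlenbeck
\cite{DU}, who applied it to complex vector bundles. Making an equation
transverse by adding parameters is standard in Fredholm theory \cite{Sm},
\cite[Chapter 3]{MS}. Our contribution is to combine these so that the theorem
follows directly from the definition of semistability.

The count is made in Section \ref{sec3}, and the proof is finished in Section
\ref{sec4}. Section \ref{sec5}, which is not part of the proof, translates the
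result into the language of unitary connections.

\section{Pseudo-real bundles of a fixed topological type}\label{sec2}

\subsection{Invariant holomorphic structures}

A \emph{topological type} is an isomorphism class of smooth principal
$G$--bundles with a smooth lift of $\sigma_X$ satisfying \eqref{e1}. (By
equivariant smoothing, continuous bundles and maps give the same classes.) Fix
a type $t$ and a smooth pair $(E,\sigma_E)$ representing it.

Let $\ad(E)=E\times^G\mathfrak g$ be the adjoint bundle. Its degree is zero,
since $\mathfrak g$ has a nondegenerate invariant bilinear form. The formula
$$
\sigma[z,\xi]\,=\,[\sigma_E(z),\,d\sigma_G(\xi)]
$$
defines a lift of $\sigma_X$ to $\ad(E)$ that is antilinear on the fibers and
preserves brackets. It is an involution, because $c$ is central. For any
complex vector bundle $W$ with an antilinear involution $\sigma$ covering
$\sigma_X$, we get antilinear involutions on sections and on $(0,1)$--forms,
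$$
u\,\longmapsto\,\sigma\circ u\circ\sigma_X\, ,\qquad
a\,\longmapsto\,\sigma\circ a\circ d\sigma_X\, .
$$
The word \emph{invariant} will always refer to the involutions induced by
$\sigma_E$.

On a Riemann surface every connection on $E$ defines a holomorphic structure,
and all holomorphic structures arise in this way. Two connections define the
same one exactly when their difference has type $(1,0)$. The holomorphic
structures thus form an affine space over $\Omega^{0,1}(X,\ad(E))$; see
\cite{AtBo}. The Dolbeault operator $\db_A$ induced on $\ad(E)$ by a structure
$A$ is a derivation of the bracket, and
$$
\db_{A+a}\,=\,\db_A+\ad(a)\, .
$$

The map $\omega\mapsto d\sigma_G\circ\sigma_E^*\omega$ on connection forms
induces an affine involution of this space. Its fixed points are the
structures for which $\sigma_E$ is antiholomorphic, and we denote the set of
them by $\cC$. An affine involution fixes the midpoint of each orbit. So $\cC$
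is a nonempty real affine space, modeled on the smooth invariant
$(0,1)$--forms with values in $\ad(E)$. We give it the $C^\infty$ topology.
Every pseudo-real bundle of type $t$ is isomorphic to one given by a point of
$\cC$.

\subsection{Semistable bundles and their moduli}

A parabolic subalgebra of $\mathfrak g$ is its own normalizer, and the
parabolic subalgebras form a finite disjoint union of flag manifolds of $G$.
Let $Y\to X$ be the associated bundle whose fiber over $x$ is the manifold of
parabolic subalgebras of $\ad(E)_x$. A \emph{parabolic subbundle} of $\ad(E)$
is a smooth section of $Y$. It is holomorphic for $A$ when $\db_A$ preserves
it. Passing to Lie algebras identifies the parabolic subgroup-schemes of
$E\times^G G$ with the holomorphic parabolic subbundles, so the definition of
semistability in \cite{BH}, \cite{BGH}, which is that of Behrend \cite{Be},
reads as follows.

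\begin{definition}\label{def2}
A structure $A\in\cC$ is \emph{unstable} if $\db_A$ preserves an invariant
parabolic subbundle $\fp\subset\ad(E)$ with $\deg\fp>0$. Otherwise it is
\emph{semistable}.
\end{definition}

Let $\cC^{ss}\subset\cC$ be the set of semistable structures. The smooth
automorphisms of $E$ that commute with $\sigma_E$ act on it, and the orbits
are the isomorphism classes of semistable pseudo-real bundles of type $t$. The
moduli space $\cM^\sigma_t$ is obtained from the orbit space by identifying
orbits whose closures in $\cC^{ss}$ meet ($S$--equivalence), and it has the
quotient topology. All that we use about it is that the map
\begin{equation}\label{e2}
\cC^{ss}\,\longrightarrow\,\cM^\sigma_t
\end{equation}
is continuous and surjective.

\subsection{Riemann--Roch for invariant sections}

For $(W,\sigma)$ as above, let $\Gamma^0(W)$ be the real Banach space of
invariant sections of Sobolev class $L^4_1$ (one derivative in $L^4$). Let
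$\Gamma^1(W)$ be that of invariant $W$--valued $(0,1)$--forms of class $L^4$.
The exponent is chosen so that $L^4_1$ embeds continuously in $C^0$. Averaging
over the involution shows that smooth elements are dense in both spaces.

Suppose that $W$ is holomorphic and $\sigma$ is antiholomorphic. The
Riemann--Roch theorem says that $\db_W:L^4_1\to L^4$ is Fredholm, of complex
index $\deg W-(g-1)\rank W$; see \cite[Appendix C]{MS}. This operator commutes
with the antilinear involutions, so it is the complexification of its
restriction to the invariant parts. Hence $\db_W:\Gamma^0(W)\to\Gamma^1(W)$ is
Fredholm, of real index
\begin{equation}\label{RR}
\chi(W)\,=\,\deg W-(g-1)\rank W\, .
\end{equation}

\section{Unstable bundles in a complete family}\label{sec3}

\subsection{Complete families}

Let $V\subset\cC$ be a finite dimensional affine subspace, and let $V_0$ be
its vector space of translations. We call $V$ \emph{complete at} $A\in V$ if
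\begin{equation}\label{complete}
V_0+\db_A\,\Gamma^0(\ad(E))\,=\,\Gamma^1(\ad(E))\, .
\end{equation}

\begin{lemma}\label{lem1}
Given $A_0,A_1\in\cC$, there are a finite dimensional affine subspace
$V\subset\cC$ and a convex open subset $U\subset V$ containing $A_0$ and
$A_1$, such that $V$ is complete at every point of $U$.
\end{lemma}

\begin{proof}
Let $A$ be a point of the segment $I=[A_0,A_1]$. The image of $\db_A$ in
$\Gamma^1(\ad(E))$ is closed and of finite codimension, so it has a finite
dimensional complement $H_A$ consisting of smooth forms. Surjectivity of a
bounded operator between Banach spaces is an open condition. Therefore
$$
H_A+\db_{A'}\,\Gamma^0(\ad(E))\,=\,\Gamma^1(\ad(E))
$$
for all $A'$ in an open neighborhood of $A$ in $\cC$. Cover $I$ by finitely
many such neighborhoods, let $V_0$ be spanned by the corresponding spaces
$H_A$ and by $A_1-A_0$, and put $V=A_0+V_0$. Then $V$ is complete on a
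neighborhood of $I$ in $V$. Take for $U$ the $\varepsilon$--neighborhood of
$I$ for a Euclidean metric on $V$, with $\varepsilon$ small.
\end{proof}

\subsection{Counting destabilizing subbundles}

\begin{proposition}\label{prop1}
Let $V\subset\cC$ be an affine subspace of finite dimension $n$, complete at
every point of a subset $U$. Then the unstable points of $U$ are covered by
the images of countably many smooth maps $f_j:M_j\to V$, where each $M_j$ is
an open ball of dimension at most $n-g$.
\end{proposition}

\begin{proof}
Let $S$ be the set of pairs $(A,\fp)$, where $A\in U$ and $\fp$ is an
invariant parabolic subbundle of positive degree preserved by $\db_A$. The
unstable points of $U$ form the image of the projection $S\to V$. As a
subspace of $V\times C^\infty(X,Y)$, the set $S$ is second countable, so each
of its open covers has a countable subcover. It is therefore enough to show
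that each point of $S$ has a neighborhood in $S$ whose projection lies in the
image of a single map $f:M\to V$ of the required kind.

Fix $(A,\fp)\in S$, and let
$$
\pi\,:\,\ad(E)\,\longrightarrow\,N\,:=\,\ad(E)/\fp
$$
be the quotient map. The bundle $N$ inherits a holomorphic structure, with
$\db_N\circ\pi=\pi\circ\db_A$, and an antiholomorphic involution. Its degree
is $-\deg\fp\leq-1$; in particular $N\neq0$. So \eqref{RR} gives
\begin{equation}\label{index}
\chi(N)\,=\,-\deg\fp-(g-1)\rank N\,\leq\,-g\, .
\end{equation}
Choose a Hermitian metric on $\ad(E)$ for which $\sigma$ preserves lengths,
and identify $N$ with $\fp^\perp$ as a smooth bundle with involution.

\smallskip
\emph{The subbundles near $\fp$.} The tangent space to $Y_x$ at $\fp_x$ is
$\ad(E)_x/\fp_x$. Hence the fiber-preserving map
$$
N\,\longrightarrow\,Y\, ,\qquad v\,\longmapsto\,e^{\ad v}(\fp_x)\quad
(v\in N_x)\, ,
$$
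has invertible derivative along the zero section. As $X$ is compact, it maps
some disk bundle $\{|v|<\delta\}$ diffeomorphically onto a neighborhood of the
section $\fp$. It also commutes with the involutions. So every invariant
parabolic subbundle $\fq$ close to $\fp$ is $e^{\ad u}(\fp)$ for a unique
smooth section $u$ of $N$ with $|u|<\delta$. This section is invariant, by
uniqueness, and it tends to $0$ in $C^\infty$ as $\fq$ tends to $\fp$.

\smallskip
\emph{The equation.} Let $a\in V_0$. The formula for the derivative of the
exponential map gives
$$
e^{-\ad u}\circ\db_{A+a}\circ e^{\ad u}\,=\,\db_A+\ad\big(b(a,u)\big)\, ,
$$
where
\begin{equation}\label{series}
b(a,u)\,=\,e^{-\ad u}(a)+\sum_{k\geq0}\frac{(-\ad u)^k}{(k+1)!}\,(\db_Au)\, .
\end{equation}
Now $\db_A$ preserves $\fp$, and each fiber of $\fp$ is its own normalizer.
It follows that $\db_{A+a}$ preserves $e^{\ad u}(\fp)$ if and only if
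$$
F(a,u)\,:=\,\pi\big(b(a,u)\big)\,=\,0\, .
$$
The same formula defines a smooth map of real Banach spaces
$$
F\,:\,V_0\times\Gamma^0(N)\,\longrightarrow\,\Gamma^1(N)\, .
$$
Indeed, $u\mapsto\ad u$ is a bounded linear map from $\Gamma^0(N)$ to the
Banach algebra of continuous endomorphisms of $\ad(E)$. Both power series in
\eqref{series} converge on all of this algebra, which acts continuously on
forms of class $L^4$. The values of $F$ are invariant because the series have
real coefficients, while the bracket, $\db_A$ and $\pi$ commute with the
involutions.

\smallskip
\emph{The count.} We have $F(0,0)=0$, and the derivative of $F$ there is
$$
(a,u)\,\longmapsto\,\pi(a)+\db_Nu\, .
$$
This operator is Fredholm of index $n+\chi(N)$. It is surjective, as one sees
by applying $\pi$ to \eqref{complete}. By the implicit function theorem, the
zeros of $F$ in a suitable neighborhood of $(0,0)$ form a submanifold $M$
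diffeomorphic to a ball of dimension $n+\chi(N)$, which is at most $n-g$ by
\eqref{index}. Define $f:M\to V$ by $f(a,u)=A+a$. Every point of $S$ close
enough to $(A,\fp)$ has the form $(A+a,\,e^{\ad u}(\fp))$ with $(a,u)\in M$,
so its projection lies in $f(M)$.
\end{proof}

\section{Connectedness of the moduli space}\label{sec4}

\begin{theorem}\label{thm2}
For any $A_0,A_1\in\cC$ there is a $B\in\cC$ such that $A_i+s(B-A_i)$ is
semistable for $i=0,1$ and all $0<s\leq1$.
\end{theorem}

\begin{proof}
Take $U\subset V$ from Lemma \ref{lem1}, put $n=\dim V$, and take the maps
$f_j$ from Proposition \ref{prop1}. Consider the countably many smooth maps
$$
\bbr\times M_j\,\longrightarrow\,V\, ,\qquad
(\lambda,y)\,\longmapsto\,A_i+\lambda\,\big(f_j(y)-A_i\big)\qquad(i=0,1)\, .
$$
Their domains have dimension at most $n-g+1$, which is less than $n$ because
$g\geq2$. So their images have Lebesgue measure zero in $V$, and the nonempty
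open set $U$ contains a point $B$ lying in none of them.

Let $0<s\leq1$. The point $A_i+s(B-A_i)$ lies in $U$, by convexity. If it were
unstable, it would equal $f_j(y)$ for some $j$ and $y$. Then
$B=A_i+s^{-1}(f_j(y)-A_i)$, contrary to the choice of $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\cC$ is nonempty, Theorem \ref{thm2} with $s=1$ shows that $\cC^{ss}$
is nonempty. If $A_0$ and $A_1$ are semistable, it gives a path
$[A_0,B]\cup[B,A_1]$ between them in $\cC^{ss}$. Thus $\cC^{ss}$ is nonempty
and path connected, and by \eqref{e2} so is $\cM^\sigma_t$.
\end{proof}

\section{Comparison with gauge theory}\label{sec5}

The moduli space is often presented as a quotient of a space of unitary
connections. We check here that this model is connected as well. The results
quoted for the purpose only relate connections to bundles, and say nothing
about the connectedness of either space.

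As in \cite{BGH}, suppose given a maximal compact subgroup $K\subset G$
preserved by $\sigma_G$, a reduction $E_K\subset E$ preserved by $\sigma_E$,
and a conformal metric on $X$ for which $\sigma_X$ is an isometry. Choose an
inner product on the Lie algebra of $K$ preserved by $K$ and $\sigma_G$. Let
$\cA$ be the space of connections of class $L^2_1$ on $E_K$, and let
$\cN\subset\cA$ consist of those with constant central curvature. A
superscript $\sigma$ will indicate the invariant elements. The smooth elements
of $\cA^\sigma$ are identified with $\cC$ through their holomorphic
structures. The gauge-theoretic moduli space is
$\cN^\sigma/\mathcal K^\sigma$, where $\mathcal K$ is the group of
automorphisms of $E_K$ of class $L^2_2$. We use three known facts.

\begin{enumerate}
\item The Yang--Mills flow has a unique solution for each initial value in
$\cA$, and this solution converges. The set $\cA_{ss}$ of initial values whose
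limit lies in $\cN$ is open, and the limit map $r:\cA_{ss}\to\cN$ is a
continuous retraction \cite{Rad}.

\item A smooth connection lies in $\cA_{ss}$ if and only if the holomorphic
$G$--bundle that it defines is semistable; see \cite{Da} for unitary groups
and \cite[Theorems A and C]{Tr} in general.

\item A pseudo-real bundle is semistable if and only if the underlying
holomorphic $G$--bundle is semistable \cite[Proposition 1.1]{BH}.
\end{enumerate}

\begin{corollary}
The space $\cN^\sigma$ is nonempty and path connected. Hence so are
$\cN^\sigma/\mathcal K^\sigma$ and its image in the complex moduli space
$\cN/\mathcal K$.
\end{corollary}

\begin{proof}
By (2) and (3), the smooth elements of $\cA_{ss}^\sigma$ form the set
$\cC^{ss}$, which is nonempty and connected. They are dense in
$\cA_{ss}^\sigma$, since this set is open in the affine Banach space
$\cA^\sigma$. So $\cA_{ss}^\sigma$ is nonempty and connected, and, being open,
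it is path connected. The involution of $\cA$ preserves the Yang--Mills
functional and the $L^2$ metric, so it commutes with the flow. Therefore $r$
maps $\cA_{ss}^\sigma$ continuously onto $\cN^\sigma$.
\end{proof}

\end{document}
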